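\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Approximate rational connectedness and pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rational and elliptic curves in small Euclidean neighborhoods of a projective variety, with control on their tangent directions and homology classes. We determine which minimal surfaces not of general type are approximately rationally or elliptically connected in Voisin's cohomological sense, and we show that all smooth Calabi--Yau hypersurfaces of dimension at least $2$ are approximately rationally connected. So are certain varieties of general type, which disproves a conjecture of Voisin.
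\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A projective variety $X\subset\PP^N$ with vanishing Kobayashi pseudodistance need not contain any rational or elliptic curve, as simple abelian surfaces show. In \cite{V}, Voisin proposed to look for such curves in small Euclidean neighborhoods of $X$. She hoped to characterize in this way the vanishing of the pseudodistance, or the special varieties of Campana \cite{Ca04}. In this paper we give a general method for constructing these curves, and we use it to test her proposal.

All varieties are complex and connected. A class in $H_2(X,\RR)$ is {\it strongly positive} if it is positive on every nonzero pseudoeffective class in $H^{1,1}(X,\RR)$. A curve lying in a tubular neighborhood of $X$ has a class in $H_2(X,\ZZ)$.

\begin{Defi}[\cite{V}] Let $X\subset\PP^N$ be smooth and projective.

i) $X$ is approximately rationally connected in the {\bf na\"{\i}ve} sense if, in any neighborhood of $X$, any two points of $X$ are joined by a rational curve.

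ii) $X$ is {\bf strongly} approximately rationally connected if the same holds for every embedding of $X$ in a product of two projective spaces.

iii) $X$ is {\bf cohomologically} approximately rationally (resp.\ elliptically) connected if, for any tubular neighborhood $U$ of $X$ and any neighborhood $\widetilde U$ of $\PP(T_X)$ in $\PP(T_{\PP^N})$, there are classes $\gamma_i\in H_2(X,\ZZ)$ with the following properties. Some positive combination of the $\gamma_i$ is strongly positive, and for each $i$, every point of $X$ lies on a rational (resp.\ elliptic) curve of class $\gamma_i$ in $U$ whose tangent lift is contained in $\widetilde U$.
\end{Defi}

Property iii) implies property i), with chains of elliptic curves in the elliptic case \cite[Lemma 0.3 and Remark 0.12]{V}. The two main theorems of \cite{V} provide examples of iii). Abelian varieties are cohomologically approximately elliptically connected \cite[Theorem 1.1]{V}. A very general surface of bidegree $(2l,3)$ in $\PP^1\times\PP^2$, $l\geq2$, is cohomologically approximately rationally connected in the Segre embedding \cite[Theorem 1.5]{V}. In both cases the curves are found in small deformations of $X$. Our first result extends these examples to a classification.

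\begin{theo}\label{surfaces} Let $X$ be a minimal smooth projective surface which is not of general type, with any projective embedding.

i) $X$ is cohomologically approximately rationally connected if and only if $\pi_1(X)$ is finite.

ii) $X$ is cohomologically approximately elliptically connected if and only if $\pi_1(X)$ is virtually abelian.
\end{theo}

Among these surfaces, those in ii) are exactly the special ones \cite{Ca04}, as Voisin expected. She also asked about Calabi--Yau manifolds \cite[Question 2.7]{V}, and especially about hypersurfaces. We answer the question for all of these hypersurfaces.

\begin{theo}\label{hyper} Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\geq2$ and degree $d$. Assume that
$$d\leq\max(n+2,\,2n-2),$$
or that $X$ is a Fermat hypersurface of any degree. Then $X$ is cohomologically approximately rationally connected in every projective embedding. If $n\geq3$, it is also strongly approximately rationally connected.
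\end{theo}

The theorem applies to varieties of general type in each dimension $n\geq2$, beginning with the Fermat quintic surface. It therefore disproves \cite[Conjecture 0.15]{V}, which predicts that varieties of general type are not approximately elliptically connected even in the na\"{\i}ve sense. The Fermat case is a consequence of the next theorem, which shows that property iii) is often a purely topological condition. By {\it spheres} and {\it tori} we mean the homology classes of continuous maps from $S^2$ and from $S^1\times S^1$ to $X$. A rational curve is {\it immersed} if its normalization map is an immersion.

\begin{theo}\label{criterion} Let $X$ be smooth and projective of dimension $n\geq2$. Assume that $X$ is uniruled, or that $n-1$ members of a very ample linear system cut out a curve whose components are immersed rational curves. Then, in any projective embedding, $X$ is cohomologically approximately rationally (resp.\ elliptically) connected if and only if no nonzero pseudoeffective class vanishes on all spheres (resp.\ on all tori).
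\end{theo}

In section \ref{sec3} we deduce answers to the cohomological versions of three more questions of \cite{V}. Property iii) lifts along fibrations with rationally connected fibers of positive dimension. It does not force the Kobayashi pseudodistance to vanish. In the elliptic case, it does not force $\pi_1(X)$ to be virtually abelian.

The proofs rest on a Runge type theorem (Theorem \ref{runge}). Let $W\subset X$ be the open set reached by rational curves which are everywhere almost tangent to $X$. A sphere of nonnegative degree in $X$ which is holomorphic except on a compact set mapped into $W$ can be approximated, on its holomorphic part, by such rational curves. It follows that $W$ is locally pseudoconvex, and known solutions of the Levi problem then often force $W=X$.

The idea of making a map holomorphic by grafting many rational curves comes from Donaldson \cite{Do}. It was developed by Gournay \cite{Go} and by Du, Guo and Xie \cite{DGX}, and it is related to the smoothing of combs in \cite{KMM}. The additional difficulty here is to control all the tangent directions of the resulting curve. We do this with an explicit formula whose derivative is modeled on a nowhere vanishing vector-valued elliptic function. From \cite{V} we take the use of small projective automorphisms and small deformations, as well as the topological obstructions. The question for arbitrary Calabi--Yau manifolds is not settled here.

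\section{An approximation theorem}\label{sec1}

Let $X\subset P=\PP^N$ be smooth and projective of dimension $n\geq2$, and let $\widehat X\subset\CC^{N+1}\setminus\{0\}$ be the cone over $X$. We fix Riemannian metrics on $P$ and on the space $\PP(T_P)$ of tangent directions. The letters $c,C$ denote positive constants which may change from line to line.

\begin{Defi} An {\bf $\epsilon$-curve} is a holomorphic immersion of a compact Riemann surface in $P$ whose tangent lift is everywhere at distance $<\epsilon$ from $\PP(T_X)$. It is {\bf dense} if it passes within $\epsilon$ of every point of $X$.
\end{Defi}

We always take $\epsilon$ small, so that $\epsilon$-curves have a class in $H_2(X,\ZZ)$. The unitary group acts transitively on $\PP(T_P)$, which gives the following principle.

\smallskip
$(*)$ {\it If an $\epsilon$-curve has a tangent direction at small distance $\delta$ from $\xi\in\PP(T_X)$, then one of its translates is an $(\epsilon+C\delta)$-curve of the same class having $\xi$ as a tangent direction.}
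\smallskip

The translation moves points by $O(\delta)$. In particular, small translates of a dense $\epsilon$-curve are $C\epsilon$-curves which cover $X$. To prove cohomological approximate rational (resp.\ elliptic) connectedness, it thus suffices to find, for each $\epsilon$, dense $\epsilon$-curves of genus $0$ (resp.\ $1$) such that a positive combination of their classes is strongly positive. Note that an immersion is \'etale over the normalization of its image, so the images are indeed rational (resp.\ elliptic) curves.

We write a rational curve of degree $d$ as $[q]$, where $q(\tau)$ is a nowhere vanishing polynomial of degree $d$ with values in $\CC^{N+1}$.

\begin{lemm}\label{glue} Let $h_1,h_2$ be rational $\epsilon$-curves through $x\in X$, with distinct tangent directions $\xi_1,\xi_2\in\PP(T_{X,x})$. There are rational $\epsilon$-curves of class $[h_1]+[h_2]$ whose tangent lifts converge, in the Hausdorff sense, to the union of the tangent lifts of $h_1,h_2$ and of the line $\langle\xi_1,\xi_2\rangle\subset\PP(T_{X,x})$.
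\end{lemm}
{\bf Proof.} Write $h_i=[q_i]$, where $q_1(0)=q_2(0)=\hat x$ lies over $x$. Restrict the map $[q_1(u)+q_2(v)-\hat x]$ to the conic $uv=t$, and let $t\to0$. For fixed $\delta>0$, it converges in $C^1$ to $h_1$ on $|u|\geq\delta$, and to $h_2$ on $|v|\geq\delta$. On the remaining annulus, the derivative along $u\,d/du$ is
$$u\,(q_1'(0)+O(\delta))-v\,(q_2'(0)+O(\delta)).$$
The vectors $\hat x,q_1'(0),q_2'(0)$ are independent. So the map is an immersion there, with tangent direction $O(\delta)$-close to the one defined by $uq_1'(0)-vq_2'(0)$. Finally, any given ratio $u/v\in\CC^*$ occurs on the annulus when $t$ is small.
\cqfd

Call an effective $1$-cycle on $X$ {\it good} if its support is connected, and each component is a rational curve whose normalization map is an immersion outside at most one point.

\begin{lemm}\label{cycles} If $Z$ is a good cycle, then for every $\epsilon$ there is a rational $\epsilon$-curve of class $[Z]$ passing within $\epsilon$ of every point of $Z$.
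\end{lemm}
{\bf Proof.} Suppose first that $Z$ is reduced and irreducible, with normalization $h=[q]$ immersive outside $\tau=0$. We may assume $q(0)=(1,0,\ldots,0)$. In affine coordinates, $h'(\tau)=\tau^r(a+O(\tau))$ with $0\neq a\in T_{X,h(0)}$. Choose $v\in T_{X,h(0)}$ independent of $a$, and put $h_t=[q+t\tau(0,v)]$. Then
$$h_t'(\tau)=\tau^r(a+O(\tau))+t(v+O(\tau)).$$
For $t\neq0$ and $|\tau|\leq\delta$, this vector is nonzero and its direction is $O(\delta)$-close to $\PP(T_{X,h(0)})$. On $|\tau|\geq\delta$, $h_t$ converges to $h$ in $C^1$. So $h_t$ is as required when $\delta$, and then $t$, are small.

In general, write $Z=Z'+R$, where $R$ is a component and $Z'$ is a good cycle meeting $R$ at a point $x$. By induction, take $\epsilon'$-curves for $Z'$ and $R$, with $\epsilon'\ll\epsilon$. By $(*)$ we can make them tangent to $X$ at $x$, with distinct directions. We conclude by Lemma \ref{glue}.
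\cqfd

Fix now an additive submonoid $M\subset H_2(X,\ZZ)$. Let $W_\epsilon\subset X$ be the set of points $x$ through which passes a rational $\epsilon$-curve with class in $M$ and with a tangent direction in $\PP(T_{X,x})$.

\begin{lemm}\label{W} i) $W_\epsilon$ is open, and it is the increasing union of the $W_{\epsilon'}$ for $\epsilon'<\epsilon$.

ii) $W_\epsilon$ contains the closure of the union of the good cycles with class in $M$.

iii) If $x\in W_\epsilon$, every direction in $\PP(T_{X,x})$ is tangent to a rational $\epsilon$-curve with class in $M$.
\end{lemm}
{\bf Proof.} By compactness, an $\epsilon$-curve is an $\epsilon'$-curve for some $\epsilon'<\epsilon$. Hence i) follows from $(*)$, and ii) follows from $(*)$ and Lemma \ref{cycles}. The directions satisfying iii) form a nonempty open subset of $\PP(T_{X,x})$. By Lemma \ref{glue} and $(*)$, this subset contains the line through any two of its points. So it is the whole projective space.
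\cqfd

\begin{theo}\label{runge} Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $f:\Sigma\to X$ be a continuous map with $\deg f^*\OO(1)>2g-2$. Let $S$ be a nonempty compact subset of a coordinate disc $D\subset\Sigma$. Assume that $f$ is holomorphic on $\Sigma\setminus S$ and that $f(S)\subset W_\epsilon$. Then, on any compact set $K\subset\Sigma\setminus S$, the map $f$ is a uniform limit of $\epsilon$-curves $\Sigma\to P$ with classes in $[f]+M$.
\end{theo}
{\bf Proof.} {\it Step 1. Preparation.} Identify $D$ with the unit disc. Choose an open set $O$ and a disc $D'$ with
$$S\subset O\Subset D'\Subset D,\qquad \overline O\cap K=\emptyset,\qquad f(\overline O)\subset W_\epsilon.$$
After enlarging $S$ inside $O$ and perturbing $f$ by an arbitrarily small amount, we may assume that $f$ is smooth and that $\partial f$ vanishes nowhere. Indeed, the condition $\partial f=0$ has complex codimension $n\geq2$ among $1$-jets. By the holomorphic jet transversality theorem \cite{KZ}, $f$ can be approximated by holomorphic immersions near any compact subset of the Stein manifold $\Sigma\setminus S$. We patch such an immersion with a smooth approximation of $f$ near $S$, and apply Thom's transversality theorem there.

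Give $L=f^*\OO(1)$ the holomorphic structure defined by the pull-back of the Chern connection. The homogeneous coordinates define a smooth section $s$ of $L^{\oplus(N+1)}$, holomorphic outside $S$, with $f=[s]$. In a holomorphic trivialization of $L$ over $D$, $s$ is a map $D\to\widehat X$. Its derivatives $\partial s$ and $\db s$ with respect to $z$ and $\bar z$ are tangent to $\widehat X$. Since $n\geq2$, there is a smooth section $e$ of $s^*T_{\widehat X}$ over $D$ such that $s,\partial s,e$ are everywhere independent.

\smallskip
{\it Step 2. A model for the derivative.} Let $\wp$ be the Weierstrass function of $\Lambda=\ZZ[i]$, and let $Q$ be the closed unit square centered at $0$. For distinct interior points $c_1,\ldots,c_4$ of $Q$ and $\gamma\in\CC^*$, put
$$\wp_k(\zeta)=\wp(\zeta-c_k),\qquad\phi=\wp_1-\wp_2,\qquad\psi=\gamma(\wp_3-\wp_4).$$
The zeros of $\phi$ are the solutions of $2\zeta\equiv c_1+c_2$ mod $\Lambda$, and similarly for $\psi$. We choose the $c_k$ and $\gamma$ general, so that $\psi$ takes finite non-real values at the zeros of $\phi$.

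Take smooth functions $\chi,\chi':D\to[0,1]$ with compact support in $O$, such that $\chi'=1$ on $S$ and $\chi=1$ on the support of $\chi'$. For a large constant $A>0$, put
\begin{gather*}
t_1=t_2=\chi,\qquad t_3=t_4=\chi',\\
v_1=Ae+\pi^{-1}\db s,\qquad v_2=-Ae,\qquad v_3=-v_4=A\gamma\,\partial s.
\end{gather*}
The functions $b_k=t_kv_k$ have compact support, and $\sum_kb_k=\pi^{-1}\db s$. For $w\in\overline{D'}$ and $\zeta\in Q\setminus\{c_1,\ldots,c_4\}$, define
\begin{align*}
V(w,\zeta)&=\partial s(w)-\sum_kb_k(w)\wp_k(\zeta)=(1-A\chi'\psi)\,\partial s-A\chi\phi\,e-\pi^{-1}\wp_1\,\db s,\\
m(w,\zeta)&=1+\sum_kt_k(w)|\zeta-c_k|^{-2}.
\end{align*}
The vector $V(w,\zeta)$ is tangent to $\widehat X$ at $s(w)$. We claim that, for a suitable $A$,
\begin{equation}\label{model}
|V|\leq Cm,\qquad {\rm dist}\,(V,\CC s(w))\geq c\,m.
\end{equation}
The first inequality is clear. For the second, suppose first that $w\in S$, so that $\chi=\chi'=1$. Since $\phi$ and $\psi$ have no common zero, we have $|\phi|+|\psi|\geq cm$, while $1+|\wp_1|\leq Cm$. These constants do not depend on $A$, so the inequality holds for $A$ large. We fix such an $A$, large enough also that $v_1\notin\CC s$ everywhere.

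If $w\notin S$, then $\db s(w)=0$, and the distance in (\ref{model}) is comparable to
$$|1-A\chi'\psi|+\chi|\phi|.$$
When $\chi'(w)=0$, this is comparable to $m$. Otherwise $\chi(w)=1$. The first term does not vanish at the zeros of $\phi$ for any value of $\chi'$ in $[0,1]$, so the expression has a uniform positive lower bound. It is then at least $c(1+\chi'|\psi|+|\phi|)$, which is comparable to $m$. This proves (\ref{model}).

\smallskip
{\it Step 3. The curves.} Let $w\in{\rm supp}\,\chi$. By Lemma \ref{W}, iii), there are rational $\epsilon$-curves $[q_{w,k}]$ with classes in $M$ such that
$$q_{w,k}(\tau)=s(w)+v_k(w)\tau+O(\tau^2).$$
Indeed, once the point and the tangent direction are correct, we can rescale $q$ and $\tau$. We can also add any multiple of $q(0)$ to $q'(0)$, by replacing $q$ with $(1+a\tau)^dq(\tau/(1+a\tau))$, where $d=\deg q$. The pairs $(s(w),v_k(w))$ form a compact set of independent pairs of vectors, and $GL_{N+1}(\CC)$ is transitive on such pairs. So we may choose all the $q_{w,k}$ among small translates of finitely many of them. They then lie in a compact family of $\epsilon$-curves, and all estimates on them below are uniform.

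Let $\eta>0$ be small. For $w\in\eta\Lambda$ with $t_k(w)\neq0$, put
$$\tau_{w,k}(z)=\frac{\eta^2\,t_k(w)}{z-w-\eta c_k}.$$
Summing over these pairs $(w,k)$, and writing $d\lambda$ for Lebesgue measure, define
$$E(z)=\sum_{w,k}\bigl(q_{w,k}(\tau_{w,k}(z))-s(w)\bigr)-T(z),\qquad T(z)=\frac1\pi\int_D\frac{\db s(y)}{z-y}\,d\lambda(y).$$
Since $\db T=\db s$, the function $s+E$ is meromorphic on $D$. On compact sets disjoint from ${\rm supp}\,\chi$, the function $E$ is holomorphic and tends to $0$ with $\eta$. This is because the linear terms of the $q_{w,k}$ form a Riemann sum for $T$, while the other terms contribute $O(\eta^2)$.

Let $\theta$ be a smooth function with compact support in $D$, equal to $1$ near $\overline O$. The form $E\,\db\theta$ tends to $0$ in $C^\infty$. As $H^1(\Sigma,L)=0$, there are smooth sections $u$ of $L^{\oplus(N+1)}$, tending to $0$ in $C^1$, such that $\db u=-E\,\db\theta$. Then
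$$\Phi=s+\theta E+u$$
is a meromorphic section of $L^{\oplus(N+1)}$, and it defines a holomorphic map $[\Phi]:\Sigma\to P$. On $\Sigma\setminus O$, which contains $K$, this map converges in $C^1$ to the holomorphic immersion $f$. It remains to study it on $O$.

\smallskip
{\it Step 4. Local expansions.} Write $z\in O$ as $w+\eta\zeta$, with $w\in\eta\Lambda$ and $\zeta\in Q$. Put $q_k=q_{w,k}$ and $\tau_k=\tau_{w,k}(z)=\eta t_k(w)/(\zeta-c_k)$. Omitting the indices with $t_k(w)=0$, we claim that, uniformly in $z$ as $\eta\to0$,
\begin{align}
\Phi(z)&=s(w)+\sum_k\bigl(q_k(\tau_k)-s(w)\bigr)+o(1),\label{value}\\
\Phi'(z)&=V(w,\zeta)-\sum_k\frac{t_k(w)}{(\zeta-c_k)^2}\bigl(q_k'(\tau_k)-v_k(w)\bigr)+o(1).\label{deriv}
\end{align}
The other lattice points occurring in $E$ are of the form $w+\eta\omega$ with $\omega\in\Lambda$ and $0<|\omega|\leq2/\eta$. For these, $|\zeta-c_k-\omega|\geq c|\omega|$. The corresponding term of $E$ and its derivative in $z$ are therefore
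$$-\frac{\eta\,b_k(w+\eta\omega)}{\omega}+O\Bigl(\frac{\eta^2}{|\omega|^2}\Bigr)$$
and
$$-\frac{b_k(w)}{(\zeta-c_k-\omega)^2}-\frac{b_k(w+\eta\omega)-b_k(w)}{\omega^2}+O\Bigl(\frac{\eta}{|\omega|^2}\Bigr).$$
The error terms add up to $O(\eta|\log\eta|)$. The main terms of the first expression form a Riemann sum for $T(w)$, which gives (\ref{value}).

For the derivative, note that $\sum\omega^{-2}=0$, because the range of summation is invariant under multiplication by $i$. Hence
$$\sum_{\omega}(\zeta-c_k-\omega)^{-2}=\wp_k(\zeta)-(\zeta-c_k)^{-2}+o(1).$$
The second terms form a Riemann sum for
$$-\sum_k\int_{|y|\leq2}\frac{b_k(w+y)-b_k(w)}{y^2}\,d\lambda(y)=\partial T(w),$$
which cancels the contribution of $-T$ up to $o(1)$. This gives (\ref{deriv}). Both Riemann sums converge uniformly in $w$, since the integrands are $O(|y|^{-1})$ and their gradients are $O(|y|^{-2})$.

\smallskip
{\it Step 5. Conclusion.} Fix a small $\delta>0$. Suppose first that $|\tau_k|\leq\delta$ for all $k$. By (\ref{value}) and (\ref{deriv}),
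$$\Phi=s(w)+O(\delta)+o(1),\qquad \Phi'/m=V/m+O(\delta)+o(1).$$
By (\ref{model}), the pairs $(s(w),V/m)$ stay in a compact set of independent pairs, and they define points of $\PP(T_X)$. So if $\delta$, and then $\eta$, are small, $[\Phi]$ is an immersion at $z$ with tangent direction at distance $<\epsilon$ from $\PP(T_X)$.

The remaining points lie in the discs $\{|\tau_{w,k}|>\delta\}$. The larger disc $\{|\tau_{w,k}|\geq\delta/2\}$ has radius $O(\eta^2)$. It is contained in $w+\eta Q$, and on it $\tau_l=O(\eta)$ for $l\neq k$. There (\ref{value}) gives $\Phi=q_k(\tau_k)+o(1)$, with a holomorphic remainder. Use the coordinate $\sigma=1/\tau_k$, and let $d=\deg q_k$. Then $\sigma^d\Phi-\sigma^dq_k(1/\sigma)$ is holomorphic and uniformly $o(1)$ on $|\sigma|\leq2/\delta$. By the Cauchy estimates, $[\Phi]$ is $o(1)$-close in $C^1$ to $[q_k]$ on $|\sigma|\leq1/\delta$. Since the $[q_k]$ lie in a compact family of $\epsilon$-curves, $[\Phi]$ is an $\epsilon$-curve for small $\eta$.

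Finally, $[\Phi]$ is $O(\delta)$-close to $f$ outside these discs. On each disc, it is close to the restriction of $[q_{w,k}]$ to $|\tau|\geq\delta$, and the omitted part of $[q_{w,k}]$ is $O(\delta)$-close to $f(w)$. So the class of $[\Phi]$ is the sum of $[f]$ and of the classes of the curves $[q_{w,k}]$.
\cqfd

\begin{coro}\label{psc} The open set $W_\epsilon\subset X$ is locally pseudoconvex.
\end{coro}
{\bf Proof.} We check Hartogs' criterion. Let $f_t:\overline\Delta\to X$, $0\leq t\leq1$, be a continuous family of embedded holomorphic discs in a coordinate ball. Assume that $f_0(\overline\Delta)$ and all the $f_t(\partial\Delta)$ lie in $W_\epsilon$. We must show that $f_1(\Delta)\subset W_\epsilon$.

Using the boundary circles and the disc $f_0$, extend $f_1$ to a continuous map $f$ from $\PP^1$ to the ball which sends $S=\PP^1\setminus\Delta$ into $W_\epsilon$. Then $[f]=0$, and $f(S)\subset W_{\epsilon'}$ for some $\epsilon'<\epsilon$. By Theorem \ref{runge}, $f_1$ is a locally uniform limit on $\Delta$ of rational $\epsilon'$-curves with classes in $M$. Their tangent directions converge to those of $f_1$, and we conclude by $(*)$.
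\cqfd

\begin{coro}\label{dense} Assume that $W_\epsilon=X$. For any continuous map $f:\Sigma\to X$, where $\Sigma$ has genus $g\leq1$, there is a dense $\epsilon$-curve of genus $g$ with class in $[f]+M$.
\end{coro}
{\bf Proof.} The monoid $M$ contains a sphere of positive degree. By taking connected sums, we may assume that $f$ has positive degree. Let $\Gamma\subset\Sigma$ be a segment if $g=0$, and a union of two circles if $g=1$, such that $\Sigma\setminus\Gamma$ is a disc. After a homotopy, $f(\Gamma)$ passes within $\epsilon/2$ of every point of $X$ and lies in an affine open set $X^0$, which we embed in some $\CC^r$.

By Mergelyan's theorem, $f_{|\Gamma}$ is a uniform limit of maps to $\CC^r$ holomorphic near $\Gamma$. We compose them with a holomorphic retraction of a neighborhood of $X^0$ onto $X^0$ (see \cite{DG}). Thus, after a small perturbation, $f$ is holomorphic near $\Gamma$. Now apply Theorem \ref{runge} with $K=\Gamma$.
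\cqfd

\section{Examples}\label{sec2}

We use two solutions of the Levi problem. A locally pseudoconvex open subset of a Stein manifold is Stein \cite{DG}. A locally pseudoconvex domain in a Grassmannian is either Stein or the whole Grassmannian \cite{Ue}.

\begin{lemm}\label{levi} Let $\varphi:I\to G$ be a surjective morphism from a smooth projective variety to a Grassmannian of the same dimension. Let $W\subset I$ be a locally pseudoconvex open set which contains all the fibers of positive dimension, and the inverse image of a compact curve. Then $W=I$.
\end{lemm}
{\bf Proof.} The open set $\Omega=\{y\in G,\ \varphi^{-1}(y)\subset W\}$ contains a compact curve, so it is enough to prove that it is locally pseudoconvex. A point of $\partial\Omega$ has finite fiber. Hence $\varphi$ is finite and open over a small ball $B$ around it. Then $\varphi^{-1}(B)$ is Stein, and so is $W\cap\varphi^{-1}(B)$. Let $\rho$ be a continuous plurisubharmonic exhaustion of the latter, and put $\rho_*(y)=\max_{\varphi^{-1}(y)}\rho$ for $y\in\Omega\cap B$. This function is continuous. It is plurisubharmonic off the branch locus, hence everywhere. The set $\{\rho_*\leq a\}$ is closed in $B$ because $\varphi$ is open, and it lies in the compact set $\varphi(\{\rho\leq a\})$. So $\rho_*$ is an exhaustion of $\Omega\cap B$.
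\cqfd

{\bf Proof of Theorem \ref{criterion}.} A rational (resp.\ elliptic) curve in a tubular neighborhood of $X$ retracts to a sphere (resp.\ a torus). So the condition is necessary, for any $X$.

For the converse, we first find a class $\ell$, nonnegative on pseudoeffective classes, such that $W_\epsilon=X$ for $M=\NN\ell$ and all $\epsilon$. If $X$ is uniruled, there is a morphism $h:\PP^1\to X$ with $h^*T_X=\OO(2)\oplus\OO(1)^a\oplus\OO^b$ \cite[IV.2.9]{Ko96}. Its differential is a nonzero map $\OO(2)\to h^*T_X$, so $h$ is an immersion. Its immersed deformations cover a dense subset of $X$. We take $\ell=[h]$ and apply Lemma \ref{W}, ii).

In the second case, let $Z$ be the given complete intersection. It is connected, so it is a good cycle, and we take $\ell=[Z]$. The equations of $Z$ and two more general sections define a finite morphism $X\to\PP^n$ for which $Z$ is the inverse image of a line. Then $W_\epsilon=X$ by Lemma \ref{W}, ii), Corollary \ref{psc} and Lemma \ref{levi}.

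Now assume that no nonzero pseudoeffective class vanishes on all spheres (resp.\ tori). The pseudoeffective cone has a compact convex base. By the separation theorem, some real combination $\sum\lambda_j\alpha_j$ of spheres (resp.\ tori) is strongly positive. Reversing orientations, we may assume $\lambda_j>0$. Corollary \ref{dense} gives dense $\epsilon$-curves of genus $0$ (resp.\ $1$) and of classes $\alpha_j+m_j\ell$, with $m_j\geq0$. The class $\sum\lambda_j(\alpha_j+m_j\ell)$ is still strongly positive.
\cqfd

A fiber of an elliptic surface has a basis of pseudoconvex neighborhoods, so Corollary \ref{psc} does not help for these surfaces. We apply Theorem \ref{runge} instead to transcendental multisections.

\begin{prop}\label{elliptic} Let $p:X\to B_0$ be a relatively minimal projective elliptic surface with $\chi(\OO_X)>0$, whose multiple fibers have multiplicities $m_i$ and lie over points $a_i$. Let $\nu:B\to B_0$ be a finite morphism from a smooth curve of genus $g\leq1$. Assume that all ramification indices of $\nu$ over $a_i$ are divisible by $m_i$, and that $\nu$ is unramified over the other critical values of $p$. Then, in any embedding, $X$ is cohomologically approximately rationally connected if $g=0$, and cohomologically approximately elliptically connected if $g=1$.
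\end{prop}
{\bf Proof.} Let $F$ be the class of a fiber, and take $M=\NN F$. By Kodaira's classification, a fiber with singular reduction is a good cycle, so it lies in $W_\epsilon$. Since $\chi(\OO_X)>0$, there is such a fiber $F_0$.

Let $Y$ be a resolution of $X\times_{B_0}B$, with projections $\mu:Y\to X$ and $p':Y\to B$, and with fiber class $F'$. By the divisibility assumption, $p'$ has local sections at every point of $B$. So each of its fibers has a reduced component. Moreover $\chi(\OO_Y)>0$. Indeed, either $F_0$ is not multiple and occurs as a fiber of $p'$, or it is multiple and the $j$-invariant has a pole.

We claim that $F'$ is primitive in $H^2(Y,\ZZ)$ modulo torsion. If $F'/k$ is integral, with $k\geq1$, it is the class of a divisor $D$. For large $l$ we have $\chi(D+lF')=\chi(\OO_Y)>0$ and $h^2(D+lF')=0$, so $D+lF'$ is effective. By Zariski's lemma it is a rational combination of fibers. The coefficients are integers, because each fiber has a reduced component. Thus $k=1$. By Poincar\'e duality, the affine hyperplane $\{\alpha\cdot F'=1\}$ of $H^2(Y,\RR)$ contains integral points, and it is therefore their convex hull.

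Fix $\alpha\in H^2(Y,\ZZ)=H_2(Y,\ZZ)$ with $\alpha\cdot F'=1$. Choose finitely many points $y_j$ in distinct general fibers $Y_{t_j}$, such that every point of $X$ is within $\epsilon/2$ of some $\mu(y_j)$. Let $b\in B$ lie over $p(F_0)$, and put $B^0=B\setminus\{b\}$ and $Y^0=p'^{-1}(B^0)$. Since $B^0$ is Stein, we have $H^2(Y^0,\OO)=0$ in the analytic category, and $H^1(Y^0,\OO)$ surjects onto $\bigoplus_jH^1(Y_{t_j},\OO)$. So there is a holomorphic line bundle $\mathcal L$ on $Y^0$ with
$$c_1(\mathcal L)=\alpha_{|Y^0},\qquad \mathcal L_{|Y_{t_j}}\cong\OO(y_j).$$
The sheaf $p'_*\mathcal L$ is torsion free of rank one, hence trivial. A generator restricts to a nonzero section of $\mathcal L$ on each smooth fiber. Its divisor is thus $\sigma(B^0)+Z$, where $Z$ is supported on singular fibers and $\sigma$ is a holomorphic section of $p'$ with $\sigma(t_j)=y_j$.

Let $\Delta$ be a small closed disc around $b$, such that $Y_\Delta=p'^{-1}(\Delta)$ is mapped by $\mu$ into $W_\epsilon$. By Lefschetz duality, $\sigma(\overline{B\setminus\Delta})+Z$ represents the image of $\alpha$ in $H_2(Y,Y_\Delta;\ZZ)$. Hence the loop $\sigma(\partial\Delta)$ is zero in $H_1(Y_\Delta,\ZZ)$. As $p'$ has a section over $\Delta$, the group $\pi_1(Y_\Delta)$ is a quotient of the fundamental group of a smooth fiber, and it is abelian. So this loop bounds a disc in $Y_\Delta$. Gluing in this disc gives a continuous map $B\to Y$ whose class differs from $\alpha$ by an integral combination of components of fibers. Let $f:B\to X$ be its composite with $\mu$.

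Modulo $\mathbb{Q}F$, the class $[f]-\mu_*\alpha$ is an integral combination of components of reducible fibers of $p$. These fibers lie in $W_\epsilon$, and their components are rational. We cancel this combination by taking connected sums with spheres in $W_\epsilon$, modifying $f$ only in $\Delta$ and in small discs around points lying over these fibers. In the same way we add a large multiple of $F_0$. Now $f$ has positive degree, and its real class is $\mu_*\alpha+aF$ with $a\geq0$. It is holomorphic outside a finite union $S$ of small disjoint closed discs, which avoids the $t_j$ and satisfies $f(S)\subset W_\epsilon$. Such a union lies in a coordinate disc. Theorem \ref{runge}, with $K=\{t_j\}$, gives a dense $\epsilon$-curve of genus $g$ and class $\mu_*\alpha+a'F$, with $a'\geq0$.

Finally, let $H$ be an ample class on $X$, and write $\mu^*H/(\mu^*H\cdot F')$ as a convex combination of such classes $\alpha$. The same combination of the classes of our curves is the sum of a positive multiple of $H$ and a nonnegative multiple of $F$. It is strongly positive.
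\cqfd

{\bf Proof of Theorem \ref{surfaces}.} We go through the classification of surfaces.

If $X$ is $\PP^2$ or a ruled surface over a curve of genus $q$, we apply Theorem \ref{criterion}. In the ruled case, the homology is generated by a fiber and a section. The fiber class is nef, and it vanishes on all spheres if $q\geq1$ and on all tori if $q\geq2$. This gives both statements.

If $X$ is abelian or bielliptic, then $\pi_1(X)$ is infinite and virtually abelian. As $\pi_2(X)=0$, the rational property fails. The elliptic property is \cite[Theorem 1.1]{V} for abelian surfaces. For bielliptic surfaces it follows from $(*)$, applied to the smooth fibers of the two elliptic fibrations, since the sum of the two fiber classes is ample.

Let $X$ be a $K3$ surface with hyperplane class $H$. Since $H^1(X,\OO(1))=0$, we can deform $X$ in $\PP^N$ to an arbitrarily close general polarized $K3$ surface $X_t$. The latter contains an irreducible nodal rational curve in its primitive polarization class (see \cite{Ch} and \cite[Chapter 13]{Hu}). A multiple of this curve has class $H$, so the proof of Theorem \ref{criterion} gives $W_\epsilon=X_t$ for $M=\NN H$. By Corollary \ref{dense}, applied to constant maps, $X_t$ has dense $\epsilon$-curves of genus $0$ and $1$ whose classes are positive multiples of $H$. They are dense $2\epsilon$-curves for $X$ if $X_t$ is close enough to $X$.

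In the remaining cases $X$ is an Enriques surface or has Kodaira dimension $1$. It has a relatively minimal elliptic fibration over a curve $B_0$, with fiber class $F$. Let $e=2-2g(B_0)-\sum(1-1/m_i)$ be the Euler characteristic of the base orbifold. If $e\leq0$, this orbifold has a finite \'etale cover by a curve $B$, of genus $1$ if $e=0$ and of genus $\geq2$ if $e<0$. The corresponding \'etale cover of $X$ maps to $B$. So $F$ vanishes on all spheres if $e\leq0$, and on all tori if $e<0$.

If $e<0$, both properties therefore fail. Also $\pi_1(X)$ surjects onto a cocompact Fuchsian group, so it is not virtually abelian.

If $e\geq0$, then $\chi(\OO_X)>0$. This is clear for Enriques surfaces, and follows otherwise from the formula $K_X\equiv(\chi(\OO_X)-e)F$. Hence $\pi_1(X)$ is the orbifold fundamental group of the base \cite[Theorem II.2.3]{FM}. If $e=0$, this group is infinite and virtually abelian, and Proposition \ref{elliptic} applies to the above cover $B$. If $e>0$, the group is finite and Proposition \ref{elliptic} applies with $B=\PP^1$. Indeed, when there are three multiple fibers we take the uniformization of the orbifold. When there are at most two, we take a cyclic cover of degree $\prod m_i$ branched at the $a_i$, and at a general point if necessary. Composing with a general double cover of genus $1$, we get the elliptic property as well.
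\cqfd

{\bf Proof of Theorem \ref{hyper}.} The variety $X$ is simply connected, so every class in $H_2(X,\ZZ)$ is a sphere. If $X=\{\sum x_i^d=0\}$ and $\zeta^d=-1$, the plane $\{x_2=\zeta x_3,\ x_4=\cdots=x_{n+1}=0\}$ cuts out $d$ lines on $X$, and Theorem \ref{criterion} applies. Surfaces of degree $d\leq4$ are covered by Theorems \ref{criterion} and \ref{surfaces}.

Let now $n\geq3$. We first work in $\PP^{n+1}$, with $M=H_2(X,\ZZ)=\ZZ$. Every class of positive degree is strongly positive, so it suffices to find dense rational $\epsilon$-curves.

Let $G$ be the Grassmannian of lines in $\PP^{n+1}$, and let $I=\{(x,l)\in X\times G,\ x\in l\}$. This is a $\PP^n$-bundle over $X$, so it is smooth of dimension $2n=\dim G$. By Corollary \ref{psc}, the inverse image of $W_\epsilon$ in $I$ is locally pseudoconvex. It contains the fibers of positive dimension of $I\to G$, because the lines of $X$ lie in $W_\epsilon$. By Lemma \ref{levi}, we have $W_\epsilon=X$ as soon as $G$ contains a compact curve of lines $l$ with $l\cap X\subset W_\epsilon$. Corollary \ref{dense} then gives the required curves.

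If $d\leq2n-2$, the variety of lines of $X$ is nonempty of dimension at least $2n-1-d\geq1$ \cite[V.4.3]{Ko96}, and it contains such a curve. The only case left is $n=3$, $d=5$. A general quintic threefold has a plane section which is an irreducible curve with six nodes (\cite{Va}, see also \cite{JK}). This curve is rational and immersed, so it lies in $W_\epsilon$, and we take a pencil of lines in its plane. For an arbitrary smooth quintic $X$, a dense $\epsilon$-curve for a sufficiently close general quintic is a dense $2\epsilon$-curve for $X$.

It remains to change the embedding, for any of our hypersurfaces with $n\geq3$. Since ${\rm Pic}\,X=\ZZ\,\OO(1)$ and $X$ is projectively normal, a morphism $j$ from $X$ to a projective space is given by forms of the same degree without common zero on $X$. So it extends holomorphically to a neighborhood of $X$ in $\PP^{n+1}$. If $j$ is an embedding, the extension maps dense $\epsilon$-curves to dense $C\epsilon$-curves for small $\epsilon$. This gives the cohomological property for $j$. An embedding in a product of two projective spaces extends in the same way. So the na\"{\i}ve property in $\PP^{n+1}$, which follows from the cohomological one, implies the strong property.
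\cqfd

\section{Stability under fibrations and further questions}\label{sec3}

We will use Hopf's theorem that a class in $H^2(X,\RR)$ vanishes on all spheres if and only if it comes from $H^2(\pi_1(X),\RR)$. The value of such a class on a torus depends only on the induced homomorphism $\ZZ^2\to\pi_1(X)$, and every homomorphism is induced by some map from a torus. Note also that every sphere is a torus, as a homology class.

The following answers \cite[Question 2.9]{V} in the cohomological sense, for fibers of positive dimension. Families of Fano hypersurfaces were treated in \cite[Proposition 2.10]{V}.

\begin{prop} Let $\varphi:X\to Y$ be a surjective morphism of smooth projective varieties with rationally connected general fiber, where $\dim X>\dim Y>0$. If $Y$ is cohomologically approximately rationally (resp.\ elliptically) connected in some embedding, then so is $X$ in every embedding.
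\end{prop}
{\bf Proof.} Let $\alpha$ be a pseudoeffective class on $X$ vanishing on all spheres (resp.\ tori). The map $\pi_1(X)\to\pi_1(Y)$ is an isomorphism \cite[Theorem 5.2]{Ko93}. So $\alpha=\varphi^*\beta$, where $\beta$ vanishes on all spheres (resp.\ tori) of $Y$. Let $H$ be ample on $X$, and let $r$ be the relative dimension. Then $\beta$ is a positive multiple of $\varphi_*(\alpha\cdot H^r)$, so it is pseudoeffective. The assumption on $Y$ gives $\beta=0$. As $X$ is uniruled, Theorem \ref{criterion} applies.
\cqfd

In the other direction, the cohomological property does not descend along surjective morphisms, a point left open in \cite{V}. The examples below show this. They also answer negatively the cohomological versions of \cite[Question 2.6]{V} and of Campana's question \cite[Question 2.13]{V}.

\begin{prop} i) Let $Y\subset\PP^3$ be a smooth Kobayashi hyperbolic surface. Then $Y\times\PP^1$ is cohomologically approximately rationally and elliptically connected in every embedding, and its Kobayashi pseudodistance is not zero.

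ii) There is a smooth projective variety which is cohomologically approximately elliptically connected in every embedding, and whose fundamental group is not virtually abelian.
\end{prop}
{\bf Proof.} i) Such surfaces exist by \cite{BG}. The product is uniruled and simply connected, so Theorem \ref{criterion} applies. The projection to $Y$ does not increase the pseudodistance.

ii) By \cite{Ca95} and \cite{CT}, there is a smooth projective variety $Y$ whose fundamental group $\Pi$ is a central extension of $\ZZ^{2k}$ by $\ZZ$, with nondegenerate commutator form $\omega$ and $k\geq2$. This group is not virtually abelian. Let $X=Y\times\PP^1$, and let $\alpha\in H^2(X,\RR)$ vanish on all tori. Then $\alpha$ comes from $H^2(\Pi,\RR)$, which is $\bigwedge^2(\RR^{2k})^*/\RR\omega$ by the Gysin sequence. Two vectors $a,b\in\ZZ^{2k}$ with $\omega(a,b)=0$ lift to commuting elements of $\Pi$. So an alternating form representing $\alpha$ vanishes on all such pairs, and it is a multiple of $\omega$. Thus $\alpha=0$, and Theorem \ref{criterion} applies.
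\cqfd

\subsection{Further questions and remarks}

\begin{rema}{\rm A hyperbolic variety is not approximately elliptically connected \cite[Lemma 0.13]{V}. If very general hypersurfaces of dimension $n\geq3$ and degree $d\geq2n$ are hyperbolic, as is expected, then the bound $2n-2$ in Theorem \ref{hyper} can be improved by at most one.}
\end{rema}

Our construction starts from rational curves in $X$ or in its small deformations. This is why it does not reach all Calabi--Yau manifolds. It also needs the singularities of these curves to be mild (Lemma \ref{cycles}), which is an obstacle to treating blown-up $K3$ surfaces in arbitrary embeddings.

\begin{question} Does Theorem \ref{surfaces} hold without the minimality assumption?
\end{question}

In the examples of general type above, almost all the area of the curves we construct lies near the rational curves of $X$. This suggests strengthening the definitions.

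\begin{question} Assume that $X$ has rational or elliptic $\epsilon$-curves, with $\epsilon\to0$, whose normalized currents of integration converge to a current giving no mass to proper subvarieties of $X$. Is $X$ special?
\end{question}

\end{document}
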